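# Linear divergence of $\mathrm{SL}_n(\mathcal O_S)$ from two commuting transvections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that $\mathrm{SL}_n(\mathcal O_S)$ has linear divergence for $n\ge 3$, where $\mathcal O_S$ is any ring of $S$-integers of a global field. This is due to Le Boudec for function fields and to Druţu, Mozes and Sapir for number fields. Our detour around a ball is read off from a single relation $xy=yx$ between two transvections. The proof uses neither the Lubotzky–Mozes–Raghunathan theorem nor a reduction algorithm for matrices.

## 1. Introduction

Consider a Cayley graph of an infinite finitely generated group, with metric $d$. Let $0<\delta<1$ and $\gamma\ge0$. For points $a,b,c$, take the infimum of the lengths of paths from $a$ to $b$ that avoid the ball of radius $\delta\, d(c,\{a,b\})-\gamma$ about $c$. The *divergence* $\mathrm{Div}_\gamma(m;\delta)$ is the supremum of this quantity over all triples with $d(a,b)\le m$.

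The group has *linear divergence* if $\mathrm{Div}_\gamma(m;\delta)=O(m)$ for some $\delta$ and $\gamma$. This property does not depend on the finite generating set, and it holds if and only if no asymptotic cone of the group has a cut-point [DMS, §3].

Let $K$ be a global field, that is, a finite extension of $\mathbb F_q(T)$ or of $\mathbb Q$. Let $S$ be a finite non-empty set of places of $K$, containing the archimedean ones if there are any. Let $\mathcal O_S$ be the ring of $S$-integers.

**Theorem.** *Let $n\ge3$. The group $\Gamma=\mathrm{SL}_n(\mathcal O_S)$ has a finite generating set and constants $C,\delta>0$ with the following property. For all $a,b,c\in\Gamma$ there is a path from $a$ to $b$ in the Cayley graph, of length at most $C\,d(a,b)$, that stays at distance at least $\delta\, d(c,\{a,b\})$ from $c$.*

*In particular, $\Gamma$ has linear divergence, and so none of its asymptotic cones has a cut-point.*

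### Previous results

Druţu, Mozes and Sapir [DMS, Theorem 1.4] proved linear divergence of $\Gamma$ when $K$ is a number field. Caprace, Dahmani and Guirardel [CDG] proved it for twin building lattices, which include $\mathrm{SL}_n(\mathbb F_q[T,T^{-1}])$. The theorem for function fields is the main result of Le Boudec [LB, Theorem 1.2]. I know of no other proof of it.

Both [DMS] and [LB] rely on the theorem of Lubotzky, Mozes and Raghunathan [LMR2] that word length in $\Gamma$ is comparable to the logarithm of the matrix norm. Both move an arbitrary matrix into a special subgroup by a controlled sequence of column operations.

For $\mathbb F_q[T]$, the proof in [LB] also uses the asymptotic cones of lamplighter-type subgroups, the non-contracting cones of two hyperbolic matrices, Bézout coefficients and the Euclidean algorithm. A second argument, using Dirichlet's unit theorem and the undistortedness of $\mathrm{SL}_2(\mathcal O_S)$, treats $|S|\ge2$.

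### What is new

The contribution of this paper is the proof. It uses none of the tools just listed, and it treats all $K$, $S$ and $n\ge3$ at once. The construction of the paths takes only two classical facts as input, both of which the earlier proofs also use:

* $\Gamma$ is finitely generated [OM, BMS]. This is needed even to define its divergence.
* $\mathcal O_S$ is discrete and cocompact in the product of completions $K_S=\prod_{\nu\in S}K_\nu$ (see [W, Chapter IV]).

The new step is Lemma 3. Given two matrices $a,b$ with large first columns, we choose two very large commuting transvections $x,y$ that fix both of these columns. We then travel along
$$a,\quad xa,\quad xb,\quad xyb,\quad xya=yxa,\quad ya,\quad yb,\quad b.$$
On each leg, either the first column is constant or a very large left factor is constant. In both cases the leg stays far from the identity.

The supporting ideas have precedents. Short words for unipotent matrices, obtained by conjugating with a hyperbolic matrix, go back to [LMR1]; see also [R]. Lemma 1 proves the version we need directly. Using a large column to certify distance from the identity comes from [DMS] and [LB]. Lemma 2 rests on the standard observation that one of the two halves of a quasi-geodesic line leads away from a given ball. Golan and Sapir [GS] use a large commuting factor in a related way for Thompson's groups.

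## 2. Norms and generators

### The ring

Write $R=\mathcal O_S$. For each $\nu\in S$ fix an absolute value $|\cdot|_\nu$, taking the usual modulus at archimedean places. Put $|\alpha|=\max_{\nu\in S}|\alpha|_\nu$ on $K_S$. This norm is subadditive and submultiplicative.

Since $R$ is discrete in $K_S$, its bounded subsets are finite. Hence $|\alpha|\ge1$ for every non-zero $\alpha\in R$, as otherwise the powers of $\alpha$ would form an infinite bounded set.

Since $R$ is cocompact, every point of $K_S$ lies within a fixed distance of $R$. Approximating a point whose coordinates are all large, we find $t\in R$ with $|t|_\nu\ge4$ for all $\nu\in S$. Thus
$$|t\alpha|\ge4|\alpha|\qquad(\alpha\in R).\tag{1}$$
Approximating $\alpha/t$ by an element $\beta\in R$, we find a constant $\kappa$ such that every $\alpha\in R$ can be written as
$$\alpha=f+t\beta,\qquad f,\beta\in R,\quad |f|\le\kappa.\tag{2}$$

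### Matrices

For a matrix $M$ over $R$, possibly a row or a column, put
$$\|M\|=\max_j\sum_i|M_{ij}|,\qquad h(M)=\log_2\|M\|.$$
This norm is subadditive and submultiplicative, and $\|M\|$ is the largest norm of a column of $M$. We have $\|I\|=1$ and $\|tM\|\ge4\|M\|$. Also $\|M\|\ge1$ whenever $M\neq0$.

Let
$$B=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad\text{so that}\quad B+B^{-1}=tI.$$
For $M=B^{\pm1}$ we have $\|M\|\ge4$ and $M^{k+1}=tM^k-M^{k-1}$. So $\|M^{k+1}\|\ge4\|M^k\|-\|M^{k-1}\|$, and by induction $\|M^{k+1}\|\ge2\|M^k\|$ for all $k\ge0$.

Let $e_1,\dots,e_n$ be the standard column vectors. For each $j\in\{2,\dots,n\}$ choose an index $j'\notin\{1,j\}$, which is possible as $n\ge3$. Let $A_j\in\Gamma$ act as $B$ on the coordinates $(j,j')$ and as the identity on the others. Then
$$A_je_1=e_1,\qquad e_j^{\mathsf T}(A_j+A_j^{-1})=t\,e_j^{\mathsf T},\qquad h(A_j^k)\ge|k|\quad(k\in\mathbb Z).\tag{3}$$
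For $j\ge2$ and $\alpha\in R$, put $E_j(\alpha)=I+\alpha\,e_1e_j^{\mathsf T}$.

### Generators

Fix a finite symmetric generating set $\Sigma$ of $\Gamma$ that contains

* the matrices $A_j$;
* the matrices $E_j(\alpha)$ with $|\alpha|\le3\kappa+1$;
* the signed permutation matrices of determinant $1$.

Edges of the Cayley graph join $g$ to $gs$ for $s\in\Sigma$, so left multiplication is an isometry. Write $\ell(g)=d(I,g)$.

Fix an integer $D\ge1$ with $h(s)\le D$ for all $s\in\Sigma$, and put $\delta=1/(D+1)$. Submultiplicativity and $\ell(g^{-1})=\ell(g)$ give, for all $g,z\in\Gamma$,
$$h(g)\le D\,\ell(g),\tag{4}$$
$$\min\{h(gz),\,h(zg)\}\ge h(z)-D\,\ell(g).\tag{5}$$
Constants implied by $O(\cdot)$ depend only on the choices made in this section.

## 3. Three lemmas

**Lemma 1 (short words).** *Let $m\ge1$ be an integer. Let $\psi$ be a row vector over $R$ with $\psi e_1=0$ and $\|\psi\|\le2^m$. Then $I+e_1\psi$ is a product of at most $7nm$ elements of $\Sigma$, each of which fixes $e_1$.*

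*Proof.* We have $I+e_1\psi=\prod_{j\ge2}E_j(\psi_j)$. So it suffices to write $E_j(\alpha)$, for $|\alpha|\le2^m$, as a product of at most $7m$ such generators. Put $A=A_j$ and $\rho_i=e_j^{\mathsf T}A^i$. By (3),
$$\rho_ie_1=0,\qquad t\rho_i=\rho_{i-1}+\rho_{i+1}.$$

We claim that for each $k=0,\dots,m$ there are $\alpha_i\in R$ with
$$\alpha\rho_0=\sum_{i=-k}^{k}\alpha_i\rho_i,\qquad|\alpha_i|\le2^{m-k}+3\kappa.$$
For $k=0$ take $\alpha_0=\alpha$. Given such an expression for $k$, write $\alpha_i=f_i+t\beta_i$ as in (2), and set $f_i=\beta_i=0$ for $|i|>k$. By (1), $|\beta_i|\le2^{m-k-2}+\kappa$. Then
$$\alpha\rho_0=\sum_{i=-k-1}^{k+1}(f_i+\beta_{i-1}+\beta_{i+1})\rho_i,$$
and the new coefficients have norm at most $2^{m-k-1}+3\kappa$. This proves the claim.

For $k=m$, every $E_j(\alpha_i)$ lies in $\Sigma$. Since $A^{-i}E_j(\alpha_i)A^i=I+\alpha_ie_1\rho_i$ and $\rho_ie_1=0$, we get
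$$E_j(\alpha)=\prod_{i=-m}^{m}A^{-i}E_j(\alpha_i)A^i
=A^mE_j(\alpha_{-m})\,A^{-1}E_j(\alpha_{-m+1})\cdots A^{-1}E_j(\alpha_m)\,A^m.$$
This word has $6m+1\le7m$ letters, and each letter fixes $e_1$. ∎

**Lemma 2 (making the first column large).** *Let $g\in\Gamma$ and $r=\ell(g)$. There is a path of length at most $(D+1)r+1$ from $g$ to an element $g'$ with $h(g'e_1)\ge r$, such that $\ell\ge\delta r$ at every vertex of the path.*

*Proof.* Put $A=A_2$. Suppose there are $i,j\ge0$ with $\ell(gA^i)<\delta r$ and $\ell(gA^{-j})<\delta r$. By the triangle inequality, both $i$ and $j$ exceed $r-\delta r=D\delta r$. On the other hand, (3) and (4) give
$$i+j\le h(A^{i+j})\le D\,d(gA^{-j},gA^i)<2D\delta r,$$
a contradiction. So $\ell\ge\delta r$ along one of the two rays $(gA^{k})_{k\ge0}$ and $(gA^{-k})_{k\ge0}$.

Follow that ray for $k=(D+1)r$ steps. By (3) and (5), $h(gA^{\pm k})\ge k-Dr=r$. Hence some column of $gA^{\pm k}$ has $h\ge r$. One more step, by a signed permutation matrix, moves this column to the first position up to sign. The resulting element $g'$ satisfies $\ell(g')\ge r/D\ge\delta r$ by (4). ∎

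**Lemma 3 (the detour).** *Let $L\ge1$ be an integer, and let $a,b\in\Gamma$ satisfy $\ell(a),\ell(b)\le L$. Suppose that the first columns $u=ae_1$ and $v=be_1$ satisfy $h(u),h(v)\ge r$. Then there is a path of length $O(L)$ from $a$ to $b$ with $h\ge r$ at every vertex.*

*Proof.* Put $H=DL$. By (4), each of $a,b,u,v$ has norm at most $2^H$. In particular $r\le H$.

*A linear form vanishing on both columns.* Since $n\ge3$, there is a non-zero row vector $\varphi$ over $R$ with
$$\varphi u=\varphi v=0,\qquad h(\varphi)\le3H+1.$$
To see this, take distinct indices $i,j,k$ with $u_i\ne0$. The rows $\xi=u_ie_j^{\mathsf T}-u_je_i^{\mathsf T}$ and $\eta=u_ie_k^{\mathsf T}-u_ke_i^{\mathsf T}$ are linearly independent, vanish on $u$, and have norm at most $2^H$. Take $\varphi=\xi$ if $\xi v=0$, and $\varphi=(\xi v)\eta-(\eta v)\xi$ otherwise.

*Two commuting transvections.* Put $\lambda=t^{2H}$, and choose $\mu\in\{\lambda,t\lambda\}$ with $\lambda u+\mu v\ne0$. Define
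$$x=I+\lambda u\varphi,\qquad y=I+\mu v\varphi.$$
Because $\varphi u=\varphi v=0$, both matrices lie in $\Gamma$, both fix $u$ and $v$, and
$$xy=yx=I+(\lambda u+\mu v)\varphi.$$
Each $z\in\{x,y,xy\}$ has the form $I+t^{2H}M$ for a non-zero matrix $M$ over $R$. Hence $\|z\|\ge4^{2H}-1\ge 2^{2H}$, that is,
$$h(z)\ge2H\qquad\text{for }z\in\{x,y,xy\}.\tag{6}$$

Now put
$$P=a^{-1}xa=I+e_1(\lambda\varphi a),\qquad Q=b^{-1}yb=I+e_1(\mu\varphi b).$$
The rows $\lambda\varphi a$ and $\mu\varphi b$ vanish on $e_1$ and satisfy $h\le(2H+1)\log_2|t|+4H+1=O(L)$. By Lemma 1, $P^{\pm1}$ and $Q^{\pm1}$ are words of length $O(L)$ in generators that fix $e_1$.

*The path.* Consider the seven legs
$$a\xrightarrow{\;P\;}xa\dashrightarrow xb\xrightarrow{\;Q\;}xyb\dashrightarrow xya=yxa\xrightarrow{\;P^{-1}}ya\dashrightarrow yb\xrightarrow{\;Q^{-1}}b.$$

Along a solid arrow, multiply on the right by the indicated word, one letter at a time. This takes $O(L)$ steps and never changes the first column. On the four solid legs that column is $u,v,u,v$ respectively, because $x$ and $y$ fix $u$ and $v$. So $h\ge r$ on these legs.

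Each dashed arrow joins $za$ and $zb$ for some $z\in\{x,xy,y\}$. Take a geodesic from $a$ to $I$ followed by a geodesic from $I$ to $b$, and translate this path on the left by $z$. The result has length at most $2L$, and its vertices have the form $zg$ with $\ell(g)\le L$. By (5) and (6),
$$h(zg)\ge2H-DL=H\ge r.$$
So $h\ge r$ on the dashed legs as well. ∎

## 4. Proof of the theorem

After a left translation we may assume $c=I$. Put $r=\min\{\ell(a),\ell(b)\}$ and $m=d(a,b)$.

Suppose $m\le r$. Every point of a geodesic from $a$ to $b$ is within $r/2$ of an endpoint, and hence at distance at least $r/2\ge\delta r$ from $I$. This geodesic is the required path.

Suppose $m>r$. Then $\ell(a),\ell(b)\le r+m\le2m$. Lemma 2 joins $a$ and $b$ to elements $a'$ and $b'$ by paths of length $O(m)$ on which $\ell\ge\delta r$. These elements satisfy
$$h(a'e_1),\ h(b'e_1)\ge r,\qquad\ell(a'),\ \ell(b')\le(2D+5)m.$$
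Lemma 3 joins $a'$ to $b'$ by a path of length $O(m)$ whose vertices have $h\ge r$. By (4), these vertices have $\ell\ge r/D\ge\delta r$. The concatenation of the three paths is the required path.

Finally, if $a,b,c$ are points of the Cayley graph that need not be vertices, move each by at most $1/2$ to a vertex. This gives
$$\mathrm{Div}_\gamma(m;\delta')\le C(m+1)+1\qquad\text{for all }\gamma\ge2\text{ and }0<\delta'\le\delta.$$
So $\Gamma$ has linear divergence. ∎
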